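\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fm}{\mathfrak m}

\title{Gaps between values of generic binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The greedy argument of Bambah and Chowla shows that consecutive values of size $\lambda$ of a positive definite binary quadratic form differ by $O(\lambda^{1/4})$. We break this barrier for generic forms. The exponent becomes $2/9+\epsilon$ for $m^2+\alpha n^2$ with almost every $\alpha$, and $7/36+\epsilon$ for almost every form. The set of $\alpha$ for which $1/4$ cannot be lowered has Hausdorff dimension at most $2/3$.
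\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive definite binary quadratic form with real coefficients and let $\lambda_1<\lambda_2<\cdots$ be its positive values on $\Z^2$. Up to a constant factor, they are the nonzero Laplace eigenvalues of a flat torus. The size of the longest gaps in this sequence is measured by
\[
\theta_Q=\inf\big\{\theta>0\;:\;\lambda_{j+1}-\lambda_j=O\big(\lambda_j^\theta\big)\big\}.
\]
Write $Q(m,n)=a(m+bn)^2+cn^2$. Given $\lambda$, a suitable $n$ makes $0\le\lambda-cn^2\ll\lambda^{1/2}$, and then a suitable $m$ leaves a remainder $O(\lambda^{1/4})$. Hence $\theta_Q\le 1/4$. For sums of two squares this is the 1947 theorem of Bambah and Chowla \cite{BC}, and lowering the exponent is a well known problem. We are not aware of any earlier improvement of the exponent, for any form.

Estimates for the number of lattice points inside an ellipse do not help. The error term is $O(\lambda^{131/416+\epsilon})$ in general \cite{Hux} and $O(\lambda^{209/670+\epsilon})$ for the circle \cite{CGZZ}, and even the conjectural $O(\lambda^{1/4+\epsilon})$ would only recover $\theta_Q\le1/4$.

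The gaps are expected to be far smaller. For integral forms the known lower bounds are logarithmic \cite{Ric,DEKKM}. For generic forms the values should follow Poisson statistics \cite{BT}, and this has been confirmed for the pair correlation \cite{Sar,EMM}. Blomer, Bourgain, Radziwi{\l}{\l} and Rudnick \cite{BBRR} studied the smallest gap for the rectangular billiard, which corresponds to $m^2+\alpha n^2$, and proposed the study of the largest one. Aistleitner, Blomer and Radziwi{\l}{\l} \cite{ABR} showed that almost every flat torus has infinitely many gaps of at least $2.006$ times the mean spacing. In the direction of upper bounds we prove:

\begin{theorem}\label{main}
The form $Q(m,n)=m^2+\alpha n^2$ satisfies $\theta_Q\le 2/9$ for almost every $\alpha>0$, and $\theta_Q<1/4$ for every $\alpha>0$ outside a set of Hausdorff dimension at most $2/3$. Almost every positive definite binary form satisfies $\theta_Q\le 7/36$.
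\end{theorem}

We actually count the values in short intervals, uniformly under translations of $\Z^2$ (see Theorem~\ref{main2}). These are metric results. They give no improvement for any prescribed form, so the problem for sums of two squares remains open, and we do not expect the exponents to be optimal.

A long gap is a thin elliptic annulus without lattice points, and it forces a quadratic exponential sum over a thicker annulus to be large. We show that this is rare by averaging over the center of the ellipse as well as over its shape. Averages over the center go back to Kendall \cite{Ken}; here they cost little because the center only matters modulo $\Z^2$. With these two extra parameters, small deformations of the ellipse insert a polynomial of degree three or four in the phase, and the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} applies. On very short arcs the deformations required are no longer small, and we rely on the invariance of the Haar measure on the space of affine lattices.

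The link between families of ellipses and decoupling with exponents $12$ and $20$ was found by Lee, Lee and Oh \cite{LLO} in their work on maximal functions. Decoupling in many short steps, linearizing at each one, is an idea from \cite{PS,BHS}. Our normalization by a square function is a variant of the refined decoupling of \cite{GIOW}; see also \cite{GMW}.

\

In \S2 we introduce the exponential sums and describe how affine maps act on them. Their mean values are estimated in \S3. In \S4 we show that an annulus with an abnormal number of lattice points produces a large sum, and in \S5 we combine both facts to prove Theorem~\ref{main}.

\

We write $e(x)=e^{2\pi ix}$. Throughout, $0<\theta\le1/4$ is fixed, $\eta>0$ is fixed and sufficiently small, $R$ is large, and
\[
K=R^\eta,\qquad D=K^6.
\]
The constants implied by $O$, $\ll$ and $\asymp$ may depend on $\theta$, $\eta$ and on fixed cutoff functions and compact sets. We write $A\lesssim B$ when $A\ll K^CB$ with an \emph{absolute} exponent $C$. In particular $\log R\lesssim1$.

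\section{Thin sectors}

We transform the ellipse into the unit circle and let the lattice vary. An \emph{affine lattice} is a set $\Lambda=M(\Z^2+\beta)$ with $M\in\mathrm{GL}_2^+(\R)$ and $\beta\in\R^2/\Z^2$. We put $\Lambda^0=M\Z^2$ and $V=\det M$. Haar measure in $M$ and Lebesgue measure in $\beta$ induce a measure $\mu$ on the space of affine lattices. It is invariant under every orientation preserving affine map $x\mapsto Ax+z$, since this map acts by $(M,\beta)\mapsto(AM,\beta+(AM)^{-1}z)$. For a constant $C>1$ let
\[
\cX_C=\big\{\Lambda\;:\;C^{-1}<R^2V<C\big\}.
\]
The measure of this set is finite and independent of $R$.

The thickness of our annuli is governed by a parameter $\delta$, always subject to
\begin{equation}\label{range}
R^{-2}\le\delta\le4DR^{-4/3},\qquad\text{so that}\qquad R^2\delta^{3/2}\lesssim1.
\end{equation}
For $x\in\R^2$ let $P(x)=|x|^2-1$ and let $t(x)\in(-\pi,\pi]$ be the polar angle. The rotation of angle $\tau$ is denoted by $r_\tau$. Given $0<\ell\le1/D$, the \emph{coordinates at scale} $\ell$ are
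\[
\xi=\frac{t(x)}{\ell},\qquad\zeta=\frac{P(x)}{D\delta},
\]
and $A(\ell,c)$ is the annular sector $|\xi|,|\zeta|\le c$. An ordered pair of points, possibly equal, is called \emph{close} if their distance is at most
\[
\ell_*=D\delta^{1/2}.
\]

A \emph{window} is a pair $\fw=(\cB,c)$, independent of $R$, where $c>1$ and $\cB$ is a family of smooth functions, supported in a common compact subset of $(-c,c)^2$, whose derivatives of each order are uniformly bounded. We define
\begin{align*}
F_\ell(\Lambda;\fw)&=\sup_{b\in\cB}\Big|\sum_{x\in\Lambda}b(\xi,\zeta)\,e\big(P(x)/\delta\big)\Big|,\\
S_\ell(\Lambda;\fw)&=\#\big\{\text{close pairs in }\Lambda\cap A(\ell,c)\big\},
\end{align*}
and, for $p\in\{12,20\}$,
\[
\Phi_{\ell,p}(\Lambda;\fw)=F_\ell(\Lambda;\fw)^p\,S_\ell(\Lambda;\fw)^{1-p/2}.
\]
If $S_\ell=0$ then $F_\ell=0$ and we set $\Phi_{\ell,p}=0$. The dependence on $\delta$ is left implicit.

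We shall use two consequences of Cauchy's inequality. First, replacing $\ell_*$ by a constant multiple changes the number of close pairs of a finite set by a bounded factor. Indeed, both numbers are comparable to $\sum n_q^2$, where $n_q$ counts the points in the square $q$ of a grid of side $\ell_*/2$. Second, a finite set with $S$ close pairs that is covered by $n$ sets of diameter at most $\ell_*$ has at most $(nS)^{1/2}$ points. For such a covering of $\Lambda\cap A(\ell,c)$ this gives
\begin{equation}\label{cauchy}
F_\ell^2\ll nS_\ell,\qquad\text{and one can always take}\quad n\ll1+\ell/\ell_*.
\end{equation}

\begin{lemma}\label{siegel}
For $\ell\le1/D$ we have $\int_{\cX_C}S_\ell\,d\mu\lesssim\ell R^2\delta$.
\end{lemma}

\begin{proof}
For $f\ge0$, the average over $\beta$ of $\sum_{x,x'\in\Lambda}f(x,x')$ equals $V^{-1}\sum_{v\in\Lambda^0}\int f(x,x+v)\,dx$. Siegel's theorem \cite{Sie} states that the mean of $\sum_{v\in\Lambda^0\setminus\{0\}}G(v)$ over the lattices of covolume $V$ is $V^{-1}\int G$. Therefore
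\[
\int_{\cX_C}\sum_{x,x'\in\Lambda}f(x,x')\,d\mu\ll R^2\int f(x,x)\,dx+R^4\iint f(x,x')\,dx\,dx'.
\]
The sector has area $O(\ell D\delta)$, and its part within distance $\ell_*$ of a given point has area $O(\ell_*D\delta)$. By \eqref{range}, $R^2\ell_*D\delta\lesssim1$, and the result follows.
\end{proof}

Next we construct affine maps that almost preserve the sector and add a prescribed polynomial to the phase. For $x=(x_1,x_2)$ put $X=x_2$ and $Y=1-x_1$, so that $P=X^2-2Y+Y^2$. For $u\in\R^4$ and $s\in\R$ let
\begin{align*}
g_u(X,Y)&=\big(X+\delta\ell^{-3}u_3Y,\ Y-\tfrac12\delta\ell^{-1}u_1X-\delta\ell^{-2}u_2Y\big),\\
a_s(X,Y)&=\big(e^sX,\ e^{2s}Y\big),
\end{align*}
and let $h_u=a_s\circ g_u$ with $s=2\delta\ell^{-4}u_4$. We identify $\R^3$ with the subspace $u_4=0$. A scale $\ell\le1/D$ is \emph{$3$-admissible} if $\ell^2\ge D^2\delta$, that is, if $\ell\ge\ell_*$. It is \emph{$4$-admissible} if $\ell^4\ge D^2\delta$. For $k\in\{3,4\}$ we write $\gamma(\xi)=(\xi,\xi^2,\dots,\xi^k)$.

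\begin{lemma}\label{maps}
Let $\ell$ be $k$-admissible, let $u\in\R^k$ with $|u|\le K^5$, and fix $c$. On $A(\ell,c)$ the map $h_u$ changes $\xi$ by $O(1/D)$, changes $\zeta$ by $O(1/K)$, and satisfies
\[
P(h_ux)/\delta=P(x)/\delta+u\cdot\gamma(\xi)+O(1).
\]
The three error terms obey the same bounds after any fixed number of differentiations in $(\xi,\zeta)$. Moreover $\det h_u\asymp1$, and
\begin{equation}\label{dist}
|h_u^{\pm1}x-h_u^{\pm1}x'|\ll|x-x'|+\ell_*\qquad\text{for}\quad x,x'\in A(\ell,c).
\end{equation}
\end{lemma}

\begin{proof}
All the expansions in this proof may be differentiated. Put $\sigma=\delta\ell^{-2}\le D^{-2}$, $\tilde X=X/\ell$ and $\tilde Y=Y/\ell^2$. From $x=(1+D\delta\zeta)^{1/2}(\cos\ell\xi,\sin\ell\xi)$ we get
\[
\tilde X=\xi+O(1/D),\qquad \tilde Y=\xi^2/2+O(1/D).
\]
We also have $P/\delta=\sigma^{-1}(\tilde X^2-2\tilde Y+\ell^2\tilde Y^2)$. The map $g_u$ adds $\sigma u_3\tilde Y$ to $\tilde X$ and subtracts $\sigma(u_1\tilde X/2+u_2\tilde Y)$ from $\tilde Y$. Hence it adds to $P/\delta$ the quantity
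\[
u_1\tilde X+2u_2\tilde Y+2u_3\tilde X\tilde Y+O\big(\sigma|u|^2+\ell^2|u|\big)=u_1\xi+u_2\xi^2+u_3\xi^3+O(1).
\]
If $k=4$ then $|s|\le2/(KD)$, and $a_s$ transforms $P$ into $e^{2s}P+(e^{4s}-e^{2s})Y^2$. This adds to $P/\delta$
\[
(e^{2s}-1)D\zeta+4u_4\tilde Y^2\big(1+O(|s|)\big)=u_4\xi^4+O(1).
\]
Both maps change $\tilde X$ and $\tilde Y$ by $O(1/D)$, so they change
\[
\xi=\ell^{-1}\arctan\frac{\ell\tilde X}{1-\ell^2\tilde Y}
\]
by $O(1/D)$. As $|u|\le D/K$, the formula for $P(h_ux)$ follows by composition. Dividing it by $D$ gives the claim about $\zeta$.

The determinant of $h_u$ is $e^{3s}(1-\sigma u_2+\sigma^2u_1u_3/2)\asymp1$. The entries of the linear parts of $h_u^{\pm1}$ are bounded, except for the coefficient of $Y$ in the first component, which is $O(K^5\delta\ell^{-3})$. Since $Y\ll\ell^2$ on the sector and $\ell\ge\ell_*$, this entry contributes $O(K^5\delta/\ell)=O(\ell_*)$ to \eqref{dist}.
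\end{proof}

\begin{lemma}\label{stable}
For each window $\fw$ there is a window $\fw'$ such that
\[
\Phi_{\ell,p}(\Lambda;\fw)\ll\Phi_{\ell,p}(h\Lambda;\fw')
\]
for every $\Lambda$, in both of the following cases:
\begin{enumerate}
\item[(a)] $\ell$ is $4$-admissible and $h=a_s$ with $|s|\le2\delta\ell^{-4}$;
\item[(b)] $\ell=1/D$ and $h=r_\tau\circ h'$, where $|\tau|\le1/(DK)$ and $h'$ is an affine map whose coefficients are within $\delta$ of those of the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $h$ changes $(\xi,\zeta)$ by $O(1/K)$ and $P/\delta$ by $O(1)$, with derivatives, and it distorts distances by a bounded factor. This follows from Lemma~\ref{maps} in case (a) and is immediate in case (b). The substitution $x\mapsto hx$ therefore turns each sum defining $F_\ell(\Lambda;\fw)$ into a sum of the same kind over $h\Lambda$. The new amplitudes have bounded derivatives and their supports have moved by $o(1)$, so they belong to a window $\fw'=(\cB',c')$ with $c'<c$. Thus $F_\ell(\Lambda;\fw)\le F_\ell(h\Lambda;\fw')$. Since $h^{-1}A(\ell,c')\subset A(\ell,c)$, we also have $S_\ell(h\Lambda;\fw')\ll S_\ell(\Lambda;\fw)$.
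\end{proof}

\section{Mean values}

Diagonal forms correspond to rectangular lattices, and we treat them through their neighborhoods. Let $\cY_C(w)$ be the set of $\Lambda\in\cX_C$ such that $R\Lambda^0$ has a basis $v=(v_1,v_2)$, $v'=(v_1',v_2')$ with
\[
|v|,|v'|<C,\qquad|v_1v_1'|>C^{-1},\qquad|v\cdot v'|<Cw.
\]
The second condition keeps the sector away from the vertices of the original ellipse.

\begin{proposition}\label{moments}
For every window and every constant $C$,
\begin{align}
\int_{\cX_C}\Phi_{\ell,12}\,d\mu&\lesssim\ell R^2\delta\qquad\text{for}\quad\ell\le1/D,\label{m12}\\
\int_{\cX_C}\Phi_{1/D,20}\,d\mu&\lesssim R^{14/3}\delta^2,\label{m20}\\
\int_{\cY_C(\delta)}\Phi_{1/D,12}\,d\mu&\lesssim R^2\delta^2.\label{mrect}
\end{align}
\end{proposition}

We use the decoupling theorem of \cite{BDG} in the following form (see also \cite{GLYZ}). Let $p=k(k+1)$. Suppose that, for each integer $|i|\ll K$, the Fourier transform of $f_i\in L^p(\R^k)$ is supported within distance $K^{-k}$ of the arc $\{\gamma(\xi):|K\xi-i|\le1\}$. Then for every $\epsilon>0$
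\begin{equation}\label{bdg}
\Big\|\sum_if_i\Big\|_p\ll_\epsilon K^\epsilon\Big(\sum_i\|f_i\|_p^2\Big)^{1/2}.
\end{equation}
It allows us to shorten the sector at almost no cost.

\begin{lemma}\label{step}
Let $k\in\{3,4\}$ and $p=k(k+1)$. For each window $\fw=(\cB,c)$ there is a window $\fw'$ with the following property. Let $\ell$ be $k$-admissible and $\ell'=\ell/K$. Let $\cA,\cA'$ be open subsets of $\cX_C$ such that $r_\tau h_{u'}h_u^{-1}\cA\subset\cA'$ whenever $|\tau|\le c\ell$ and $u,u'\in\R^k$ have length at most $K^5$. Then
\[
\frac1\ell\int_{\cA}\Phi_{\ell,p}(\Lambda;\fw)\,d\mu\ll\frac{K^\eta}{\ell'}\int_{\cA'}\Phi_{\ell',p}(\Lambda;\fw')\,d\mu+R^{-8}.
\]
\end{lemma}

\begin{proof}
Choose constants $1<c_0<c_1<c_2<c'<c_3<c$ such that the functions of $\cB$ are supported in $[-c_0,c_0]^2$. For the moment $\Lambda$ is fixed, and $(\xi,\zeta)$ are the coordinates at scale $\ell$ of $x\in\Lambda$.

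We first remove the supremum. By Lemma~\ref{maps}, for $|u|\le K^4$ each sum defining $F_\ell(h_u\Lambda;\fw)$ equals
\[
\sum_{x\in\Lambda}b_u(\xi,\zeta)\,e\big(P(x)/\delta+u\cdot\gamma(\xi)\big),
\]
where $b_u$ is supported in $[-c_1,c_1]^2$ and has uniformly bounded derivatives. Hence $|\widehat{b_u}(y)|\le B(y)$ for a fixed function $B$ decreasing faster than any power. Take a smooth $\chi_0$ equal to $1$ on $[-c_1,c_1]^2$ and supported in $[-c_2,c_2]^2$. For $y\in\R^2$ put
\begin{align*}
b^y(\xi,\zeta)&=(1+|y|)^3B(y)\chi_0(\xi,\zeta)\,e(y_1\xi+y_2\zeta),\\
E^y(u)&=\sum_{x\in\Lambda}b^y(\xi,\zeta)\,e\big(P(x)/\delta+u\cdot\gamma(\xi)\big).
\end{align*}
The functions $b^y$ do not depend on $u$, and their derivatives are bounded uniformly in $y$. Fourier inversion and H\"older's inequality give
\begin{equation}\label{nosup}
F_\ell(h_u\Lambda;\fw)^p\ll\int_{\R^2}|E^y(u)|^p(1+|y|)^{-3}\,dy.
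\end{equation}

Fix $y$ and insert a smooth partition of unity $\sum_i\chi_1(K\xi-i)=1$, with $\chi_1$ supported in $[-1,1]$. This gives $E^y=\sum_iE_i$ with $|i|\le c_2K+1$. Let $|u|\le K^5$. By Lemma~\ref{maps}, the coordinates of $r_{-i\ell'}h_ux$ at scale $\ell'$ are $(K\xi-i,\zeta)+O(1/K)$, and its phase is $P(x)/\delta+u\cdot\gamma(\xi)+O(1)$, with derivatives. Consequently there is a window $\fw'=(\cB',c')$, independent of $y$, $i$, $u$ and $\Lambda$, such that
\begin{equation}\label{child}
|E_i(u)|\le F_{\ell'}(r_{-i\ell'}h_u\Lambda;\fw').
\end{equation}
Let $s_i$ be the number of close pairs of $\Lambda$ in the region $|K\xi-i|,|\zeta|\le c_3$. These regions have bounded overlap and $h_u$ maps them into $A(\ell,c)$. The $i$-th one contains the preimage of $A(\ell',c')$ under $r_{-i\ell'}h_u$. Hence, by \eqref{dist},
\begin{equation}\label{pairs}
S_{\ell'}(r_{-i\ell'}h_u\Lambda;\fw')\ll s_i
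\qquad\text{and}\qquad
\sum_is_i\ll S_\ell(h_u\Lambda;\fw).
\end{equation}
We discard the indices with $s_i=0$, for which $E_i=0$.

Let $\omega$ be a Schwartz function on $\R^k$ with $|\omega|\ge1$ on the unit ball and $\widehat\omega$ supported in the unit ball. Then \eqref{bdg} applies to $f_i(u)=E_i(u)\omega(u/K^4)$, and H\"older's inequality yields
\[
\int_{|u|\le K^4}|E^y(u)|^p\,du\ll K^\eta\Big(\sum_is_i\Big)^{p/2-1}\sum_is_i^{1-p/2}\|f_i\|_p^p.
\]
In $\|f_i\|_p^p$ we use \eqref{child} for $|u|\le K^5$. For $|u|>K^5$ we use the rapid decay of $\omega$ and the bound $|E_i|^2\ll Rs_i$, obtained as in \eqref{cauchy}. Together with \eqref{nosup} and \eqref{pairs} this proves
\begin{multline*}
K^{-4k}\int_{|u|\le K^4}\Phi_{\ell,p}(h_u\Lambda;\fw)\,du\ll R^{-10}S_\ell(\Lambda;\fw)\\
+K^{\eta-4k}\sum_i\int_{|u|\le K^5}\Phi_{\ell',p}(r_{-i\ell'}h_u\Lambda;\fw')\,|\omega(u/K^4)|^p\,du.
\end{multline*}

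Finally we integrate over $\Lambda\in\bigcup_{|u|\le K^4}h_u^{-1}\cA$, which is a subset of $\cA'$. By the invariance of $\mu$, the left side is $\gg\int_\cA\Phi_{\ell,p}\,d\mu$ and the last term is $\ll K^{1+\eta}\int_{\cA'}\Phi_{\ell',p}\,d\mu$. The remaining term is $O(\ell R^{-8})$ by Lemma~\ref{siegel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
Each of the iterations below has at most $1/\eta$ steps, because admissible scales exceed $1/R$. Thus the factors $K^\eta$ multiply to at most $K$. The window and the constant $C$ change a bounded number of times, and we do not record these changes. The maps in Lemma~\ref{step} have determinant $\asymp1$, so we may always take $\cA=\cX_C$ and $\cA'=\cX_{C'}$ with a larger constant $C'$.

To prove \eqref{m12}, apply Lemma~\ref{step} with $k=3$ until the scale is smaller than $\ell_*$. At that point \eqref{cauchy} gives $\Phi_{\ell,12}\ll S_\ell$, and Lemma~\ref{siegel} concludes.

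To prove \eqref{m20}, start from $\ell=1/D$ and apply Lemma~\ref{step} with $k=4$ until $\ell^4<D^2\delta$. Divide the resulting sector into subsectors of angle at most $\rho=R^{-2/3}D^{-3}$. Each lies in a rectangle of area
\[
O\big(\rho(\rho^2+D\delta)\big)=O\big(R^{-2}D^{-1}\big).
\]
A nondegenerate triangle with vertices in $\Lambda$ has area at least $V/2$, so the points of $\Lambda$ in a subsector are collinear. A line meets the annulus $|P|\le cD\delta$ in at most two segments, each of length $O(\sqrt{D\delta})$ and hence shorter than $\ell_*$. Therefore \eqref{cauchy} holds with $n\ll1+\ell/\rho\lesssim\delta^{1/4}R^{2/3}$, and
\[
\Phi_{\ell,20}=(F_\ell^2/S_\ell)^4\,\Phi_{\ell,12}\lesssim\delta R^{8/3}\,\Phi_{\ell,12}.
\]
Now \eqref{m20} follows from \eqref{m12}.

For \eqref{mrect} we widen the neighborhood as the sector shrinks. Put
\[
I(\ell,w)=\frac1{\ell w}\int_{\cY_C(w)}\Phi_{\ell,12}\,d\mu.
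\]
Suppose that $\ell\le1/D$ and that $\ell'=\ell/K$ is $4$-admissible. Let $w=\delta\ell^{-4}$ and $w'=K^4w$, so that $w'\le D^{-2}$. For $u\in\R^3$ with $|u|\le K^5$, the linear part of $h_u$ differs from the identity by $O(K^5\delta\ell^{-3})=O(w)$. A rotation of angle $O(\ell)$ preserves $v\cdot v'$ and changes $v_1v_1'$ by $o(1)$. Hence Lemma~\ref{step} applies with $k=3$, $\cA=\cY_C(w)$ and $\cA'=\cY_{C'}(w)$, and gives
\begin{equation}\label{shrink}
I(\ell,w)\ll K^\eta I(\ell',w)+R^{-6}.
\end{equation}
Next, $a_s\cY_C(w)\subset\cY_{C'}(w')$ for $|s|\le2w'$. Averaging Lemma~\ref{stable}(a) over these $s$,
\[
\int_{\cY_C(w)}\Phi_{\ell',12}\,d\mu\ll\frac1{w'}\int_{\cY_{C'}(w')}\Phi_{\ell',12}(\Lambda)\,|J_\Lambda|\,d\mu(\Lambda),
\]
where $J_\Lambda=\{|s|\le2w':a_{-s}\Lambda\in\cY_C(w)\}$. If $s\in J_\Lambda$, then $R\Lambda^0$ has a basis of bounded vectors with
\[
|v_1v_1'|\gg1\qquad\text{and}\qquad e^{-2s}v_1v_1'+v_2v_2'=O(w).
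\]
Since $R\Lambda^0$ has covolume $\asymp1$, there are $O(1)$ bases of bounded vectors, and each confines $s$ to an interval of length $O(w)$. Hence $|J_\Lambda|\ll w$, that is,
\begin{equation}\label{widen}
I(\ell',w)\ll I(\ell',w').
\end{equation}
Starting from $\ell=1/D$ and $w=D^4\delta$, we alternate \eqref{shrink} and \eqref{widen} until $\ell/K$ is no longer $4$-admissible. Then $w\gtrsim1$, and \eqref{m12} gives $I(\ell,w)\lesssim R^2\delta$. Thus $I(1/D,D^4\delta)\lesssim R^2\delta$, which implies \eqref{mrect}.
\end{proof}

\section{Irregular annuli}

In this section $\ell=1/D$ and $\Lambda$ is a single affine lattice. We assume that $R\Lambda^0$ has covolume $\asymp1$ and a basis of bounded vectors. For real $\chi,\psi\in C_c^\infty(\R)$ consider
\[
N(\chi,\psi,\Delta)=\frac{2VD}{\Delta}\sum_{x\in\Lambda}\chi\big(Dt(x)\big)\psi\big(P(x)/\Delta\big).
\]
The area element is $\frac12\,dt\,dP$, so the expected value of $N$ is $\int\chi\int\psi$. Let $\delta_0\asymp R^{2\theta-2}$ and $\delta_1=DR^{-4/3}$, and put
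\[
\cD=\big\{e^{-j/D}:j\in\Z\big\}\cap\big[K^{-2}R^{2\theta-2},\,4\delta_1\big].
\]
Note that $\#\cD\lesssim1$ and that every $\delta\in\cD$ satisfies \eqref{range}.

\begin{proposition}\label{detect}
Given $\chi$ and $\psi$, there is a finite list of windows with the following property. If
\begin{equation}\label{irregular}
\Big|N(\chi,\psi,\delta_0)-\int\chi\int\psi\Big|>\frac1{\log R},
\end{equation}
then for some window $\fw$ in the list and some $\delta\in\cD$ we have
\begin{equation}\label{large}
\Phi_{1/D,p}(\Lambda;\fw)\gtrsim(R^2\delta)^{1+p/2}\qquad\text{for}\quad p=12,20.
\end{equation}
\end{proposition}

We need a lower bound for $F$ and an upper bound for $S$. Both will be expressed through
\[
\fm(\fw)=\max_{\delta\in\cD}\frac{D\,F_{1/D}(\Lambda;\fw)}{R^2\delta}.
\]

\begin{lemma}\label{count}
Given $\chi$ and $\psi$, there is a window $\fw$ such that for $\delta_0\le\Delta\le D^2\delta_1$
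\[
N(\chi,\psi,\Delta)=\int\chi\int\psi+O\big(D^{-1/2}+\fm(\fw)\log R\big).
\]
\end{lemma}

\begin{proof}
Fix a real smooth function $W$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Write $f_\rho(z)=\rho^{-1}f(z/\rho)$ and
\[
\nu(f)=2VD\sum_{x\in\Lambda}\chi(Dt)W(P)f(P).
\]
Then $N=\nu(\psi_\Delta)$, and trivially $\nu(f)\ll D\|f\|_\infty$.

We claim that for a fixed Schwartz function $f$, $|y|\le1/8$ and $\delta_1\le\rho\le1/D$,
\begin{equation}\label{poisson}
\nu\big(f_\rho(\cdot-y)\big)=\int\chi\int f+O\big(D^{-1/2}\big).
\end{equation}
Let $G(x)=\chi(Dt)W(P)f_\rho(P-y)$. The function $\chi(Dt)$ has bounded variation, so van der Corput's lemma on each circle gives $\widehat G(z)\ll|z|^{-1/2}$. The same argument applies to $\rho^2\nabla^2G$, whence $\widehat G(z)\ll|z|^{-1/2}(1+\rho|z|)^{-2}$. In Poisson's formula the zero frequency gives the main term of \eqref{poisson} up to $O(\rho)$, and the others contribute
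\[
\ll D\sum_{n\in\Z^2\setminus\{0\}}(R|n|)^{-1/2}(1+\rho R|n|)^{-2}\ll DR^{-2}\rho^{-3/2}\le D^{-1/2}.
\]
This proves the claim, and also the lemma for $\Delta\ge\delta_1$.

Let now $\Delta<\delta_1$. Take a Schwartz function $\varphi$ such that $\widehat\varphi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Choose $\rho_0=2^{-J}\delta_1$ in $(\Delta/2K,\Delta/K]$. The decay of $\widehat\psi$ gives $\|\psi_\Delta-\psi_\Delta*\varphi_{\rho_0}\|_\infty\ll R^{-10}$, so
\[
N=\int\psi_\Delta(y)\,\nu\big(\varphi_{\rho_0}(\cdot-y)\big)\,dy+O(R^{-9}).
\]
We write $\varphi_{\rho_0}=\varphi_{\delta_1}+\sum(\varphi_\rho-\varphi_{2\rho})$, where $\rho=2^j\rho_0$ with $0\le j<J$. The first term is covered by \eqref{poisson}. In each of the $O(\log R)$ remaining terms $|y|\ll K\rho$, and by the decay of $\varphi$ we may replace $W(P)$ by $W(P/D\rho)$ with an error $O(R^{-9})$. After this, Fourier inversion bounds the term by a constant times
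\[
\frac{D}{R^2\rho}\sup_{1/2\le|s|\rho\le2}\Big|\sum_{x\in\Lambda}\chi(Dt)\,W\Big(\frac P{D\rho}\Big)e(sP)\Big|.
\]
By conjugation we may assume $s>0$. Choose $\delta\in\cD$ with $s\delta=1+O(1/D)$, so that $\delta\asymp\rho$. The summand equals $b(\xi,\zeta)e(P/\delta)$ with
\[
b(\xi,\zeta)=\chi(\xi)\,W(\zeta\delta/\rho)\,e\big(D(s\delta-1)\zeta\big).
\]
All these functions belong to one window $\fw$, so each term is $O(\fm(\fw))$.
\end{proof}

\begin{lemma}\label{closepairs}
For each window $\fw=(\cB,c)$ there is a window $\fw'$ such that
\[
S_{1/D}(\Lambda;\fw)\lesssim\big(1+\fm(\fw')\big)R^2\delta\qquad\text{for every}\quad\delta\in\cD.
\]
\end{lemma}

\begin{proof}
The pairs with $x=x'$ are estimated by Lemma~\ref{count}, with $\Delta=D\delta$ and with nonnegative $\chi,\psi$ that are at least $1$ on $[-c,c]$.

If $x\ne x'$, then $x-x'$ is a multiple of a primitive vector $v\in\Lambda^0$ with $|v|\le\ell_*$. Fix $v$, and consider a line parallel to it at distance $d$ from the origin. If $z$ is the coordinate along the line, its intersection with the annulus is given by $|z^2-(1-d^2)|\le cD\delta$. When $1-d^2\ge\ell_*^2$, this consists of two segments more than $\ell_*$ apart. Otherwise it is empty, or $|1-d^2|\le\ell_*^2$ and it lies in one segment of length $O(\ell_*)$. In all cases each close pair on the line lies in one of at most two segments of length
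\[
L\lesssim\delta\big(\delta+|1-d|\big)^{-1/2}.
\]
Such a segment contains at most $2(L/|v|)^2$ ordered pairs of distinct points of $\Lambda$.

The lines parallel to $v$ that meet $\Lambda$ are spaced by $V/|v|$, and $V/|v|\gtrsim\delta$ by \eqref{range}. Summing over those with $d\le2$, the contribution of $v$ is $\lesssim\delta|v|^{-2}$. Finally $\sum_v|v|^{-2}\ll R^2\log R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{detect}]
Let $\fw_1$ be the window of Lemma~\ref{count}, let $\fw_{j+1}$ be obtained from $\fw_j$ by Lemma~\ref{closepairs}, and put $\fm_j=\fm(\fw_j)$. By \eqref{irregular} we have $\fm_1\ge1/K$. Trivially $\fm_j\le R^3$ for $j\le5/\eta$ and large $R$. Hence there is a first index $j\le4/\eta$ with $\fm_{j+1}\le K\fm_j$, and it satisfies $\fm_j\ge1/K$. For the $\delta$ attaining the maximum in $\fm_j$,
\[
F_{1/D}(\Lambda;\fw_j)\gtrsim\fm_jR^2\delta\qquad\text{and}\qquad S_{1/D}(\Lambda;\fw_j)\lesssim\fm_jR^2\delta.
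\]
Therefore $\Phi_{1/D,p}(\Lambda;\fw_j)\gtrsim(\fm_jR^2\delta)^{1+p/2}$, and \eqref{large} follows.
\end{proof}

\section{Short intervals}

For $\beta\in\R^2$ let
\[
\mathcal N(\lambda)=\#\big\{n\in\Z^2\;:\;\lambda<Q(n+\beta)\le\lambda+\lambda^\theta\big\}.
\]
We denote by $\det Q$ the determinant of the symmetric matrix of $Q$, so the annulus has area $\pi\lambda^\theta/\sqrt{\det Q}$. Theorem~\ref{main} is a consequence of the next, more precise, statement.

\begin{theorem}\label{main2}
The following estimates hold as $\lambda\to\infty$, uniformly in $\beta$.
\begin{enumerate}
\item[(i)] Let $2/9<\theta\le1/4$. For every $\alpha>0$ outside a set of Hausdorff dimension at most $(3-10\theta)/(1-\theta)$, the form $m^2+\alpha n^2$ satisfies $\mathcal N(\lambda)\ge\big(\pi/\sqrt\alpha+o(1)\big)\lambda^\theta$.
\item[(ii)] Let $7/36<\theta\le1/4$. For every $Q$ with $\det Q=1$ outside a set of Hausdorff dimension at most $(13-42\theta)/(3-3\theta)$, we have $\mathcal N(\lambda)\sim\pi\lambda^\theta$.
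\end{enumerate}
\end{theorem}

\begin{proof}
We may restrict $Q$ to a compact subset of the corresponding family. Write $Q(x)=|M_Qx|^2$ with $M_Q$ symmetric and positive definite. In case (ii) let $T=[0,2\pi)$. In case (i) fix a small $\kappa>0$, and let $T$ consist of the angles in $[0,2\pi)$ at distance at least $\kappa$ from $\frac\pi2\Z$. Let $R$ run over the powers of $2$. For $R^2\le\lambda<4R^2$ and $\tau\in T$ put
\begin{equation}\label{lattice}
\Lambda=\lambda^{-1/2}r_\tau M_Q(\Z^2+\beta),\qquad\delta_0=\lambda^{\theta-1}.
\end{equation}
These satisfy the assumptions of \S4. Fix nonnegative $\chi,\psi\in C_c^\infty(\R)$ with $\int\chi=1$. Then
\[
\int_0^{2\pi}N(\chi,\psi,\delta_0)\,d\tau=\frac{2\sqrt{\det Q}}{\lambda^\theta}\sum_{n\in\Z^2}\psi\Big(\frac{Q(n+\beta)-\lambda}{\lambda^\theta}\Big).
\]

Call $Q$ \emph{$R$-exceptional} if \eqref{irregular} holds for some $\lambda$, $\beta$ and $\tau\in T$ as above. Suppose that $Q$ is $R$-exceptional for only finitely many $R$. Then the last integral is $2\pi\int\psi+o(1)$ in case (ii), and at least $(2\pi-8\kappa)\int\psi+o(1)$ in case (i). We let $\psi$ run over a countable family of minorants and majorants approximating the characteristic function of $(0,1]$, and let $\kappa\to0$ along a sequence. It is therefore enough to prove the following, for fixed $\psi$ and $\kappa$: if $s\le2$ exceeds the dimension in the statement and $\eta$ is small in terms of $s$ and $\theta$, then the forms that are $R$-exceptional infinitely often have $s$-dimensional Hausdorff measure zero.

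Fix $R$, some $\delta\in\cD$ and a window from the list in Proposition~\ref{detect}. Consider the forms for which some lattice \eqref{lattice} satisfies \eqref{large}. Choose among them a maximal $\delta$-separated set $Q_1,\dots,Q_H$, with corresponding lattices $\Lambda_1,\dots,\Lambda_H$. Let $\mathcal U_i$ be the set of lattices $h\Lambda_i$ with $h$ as in Lemma~\ref{stable}(b). By that lemma, \eqref{large} holds throughout $\mathcal U_i$ with another fixed window.

The linear parts of the maps $h$ fill a set of Haar measure $\gg\delta^3/(DK)$. For each of them, the translations move $\beta$ over a disc of radius $\gg R\delta$, and $R\delta=o(1)$. The rescaled lattices $R\Lambda^0$ have $O(1)$ bases of bounded vectors, so each lattice arises from $O(1)$ of these pairs $(M,\beta)$. Hence
\[
\mu(\mathcal U_i)\gtrsim\delta^3(R\delta)^2=R^2\delta^5.
\]
If $\Lambda\in\mathcal U_i$, one of the bounded bases of $R\Lambda^0$ has Gram matrix within $O(\delta)$ of a multiple of the matrix of $Q_i$. Our forms are normalized, by their first coefficient or by their determinant, so this basis determines $Q_i$ up to $O(\delta)$. Thus the sets $\mathcal U_i$ have bounded overlap.

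In case (i) the columns $v,v'$ of $R\lambda^{-1/2}r_\tau M_Q$ are orthogonal and $|v_1v_1'|\asymp|\sin2\tau|\gg1$. Hence $\mathcal U_i\subset\cY_C(\delta)$, and \eqref{mrect} gives
\[
H\cdot R^2\delta^5\cdot(R^2\delta)^7\lesssim R^2\delta^2,\qquad\text{that is,}\qquad H\lesssim R^{-14}\delta^{-10}.
\]
In case (ii) we have $\mathcal U_i\subset\cX_C$, and \eqref{m20} gives
\[
H\cdot R^2\delta^5\cdot(R^2\delta)^{11}\lesssim R^{14/3}\delta^2,\qquad\text{that is,}\qquad H\lesssim R^{-58/3}\delta^{-14}.
\]

By Proposition~\ref{detect}, the balls of radius $\delta$ around the $Q_i$, taken for all $\delta\in\cD$ and all the windows in the list, cover the $R$-exceptional forms. Since $\#\cD\lesssim1$ and $\delta\gtrsim R^{2\theta-2}$, the sum of the $s$-th powers of their radii is $\lesssim R^{-a}$, where
\[
a=\begin{cases}
14-(10-s)(2-2\theta)&\text{in case (i)},\\
58/3-(14-s)(2-2\theta)&\text{in case (ii)}.
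\end{cases}
\]
We have $a>0$ precisely when $s$ exceeds the dimension in the statement. The factor hidden in $\lesssim$ is $R^{C\eta}$ with $C$ absolute, so for small $\eta$ the sum is $O(R^{-a/2})$. This is summable over the powers of $2$, and the Borel--Cantelli lemma for Hausdorff measure completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $\beta=0$, either conclusion of Theorem~\ref{main2} implies $\theta_Q\le\theta$. The dimension in (i) is smaller than $1$ for $\theta>2/9$, and letting $\theta\to2/9$ along a sequence gives the first claim. The set of $\alpha$ with $\theta_Q=1/4$ lies in the exceptional set of (i) for every $\theta\in(2/9,1/4)$. Letting $\theta\to1/4$ bounds its dimension by $2/3$. Finally, the forms of determinant one make up a surface, and the dimension in (ii) is smaller than $2$ for $\theta>7/36$. Since $\theta_Q$ is unchanged when $Q$ is multiplied by a constant, the last claim follows.
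\end{proof}

\end{document}
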